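\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\L{\mathcal{L}}
\def\V{\mathcal{V}}
\def\I{\mathrm{I}}
\def\J{\mathrm{J}}
\def\K{\mathrm{K}}
\def\ep{\varepsilon}
\def\vps{\varphi^s}
\def\tps{\widetilde{\varphi}^s}
\def\id{\mathrm{id}}
\def\dist{\operatorname{dist}}
\def\glr{\mathrm{GL}_d(\R)}
\def\Cb{C^\alpha_b(\Sigma,\glr)}

\begin{document}
\title{A short proof of quasi-multiplicativity for typical cocycles}
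\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that the singular value functions of a typical fiber-bunched cocycle over a mixing subshift of finite type are simultaneously quasi-multiplicative, with locally uniform constants. Changing finitely many symbols of a sequence inserts a holonomy loop into the corresponding matrix product, and by compactness a fixed finite list of loops suffices for all products. The proof yields connecting words of any prescribed large length and needs no pinching of the exterior powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For two matrices $X$ and $Y$, the norm of the product $YX$ can be far smaller than $\|Y\|\|X\|$. When $X$ and $Y$ are products drawn from a finite irreducible set of matrices, Feng \cite{Fen09} showed that this loss can be repaired, up to a constant, by placing a product of bounded length between them. This property is known as quasi-multiplicativity, and it is a basic tool in the thermodynamic formalism of matrix products.

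The same question can be asked for a cocycle $\A\colon\Sigma\to\glr$ over a mixing subshift of finite type $(\Sigma,f)$. Write $\A^n(x)=\A(f^{n-1}x)\cdots\A(x)$, let $\L$ be the set of admissible words, and let $\vps$ be the singular value function (see Section \ref{sec:prelim} for all definitions). For $\I\in\L$ set
\[
\tps_\A(\I):=\max_{x\in[\I]}\vps\big(\A^{|\I|}(x)\big).
\]
Park answered the question for the typical fiber-bunched cocycles of Bonatti and Viana \cite{BV04}.

\begin{thmx}[{\cite[Theorem E]{Par20}}]\label{thm:A}
Let $\A\in\Cb$ be typical. There exist $c>0$, $k\in\N$ and a neighborhood $\V$ of $\A$ with the following property. For all $\B\in\V$ and $\I,\J\in\L$ there is a word $\K$ with $|\K|\le k$ such that $\I\K\J\in\L$ and
\begin{equation}\label{eq:qm}
\tps_\B(\I\K\J)\ge c\,\tps_\B(\I)\,\tps_\B(\J)\quad\text{for all }s\in[0,d].
\end{equation}
\end{thmx}

In \cite{Par20} this leads to uniqueness and continuity of equilibrium states and to results on repellers and Lyapunov spectra. The purpose of this paper is to give a short, self-contained proof of it. What we prove is the slightly stronger Theorem \ref{thm:B} in Section \ref{sec:prelim}. The same argument gives Park's version for finite families of cocycles (Theorem \ref{thm:family}).

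Typicality provides a periodic point $p$ with return matrix $P$, and a homoclinic point with holonomy loop $\psi$. Our proof consists of two observations about these data.
\begin{enumerate}
\item Finitely many of the loops $P^{-n}\psi P^n$ suffice to join any two matrices $X,Y$: for one of them, and for every $\Psi$ near it, $\vps(Y\Psi X)\ge\delta\,\vps(Y)\vps(X)$ for all $s$.
\item Take a sequence that reads $\I$, then a long block of $p$, then $\J$, and split its matrix product as $YX$ in the middle of the block. Overwriting a few central symbols turns $YX$ into $Y\Psi X$, up to bounded outer factors, and $\Psi$ can be made close to any loop in the list.
\end{enumerate}

The proof in \cite{Par20} instead steers the most expanded direction of $X$ into a cone around the top eigendirection of $P$. It uses a lemma on the time needed to approach an eigendirection, estimates for holonomies around thin rectangles, an induction over the exterior powers with one homoclinic excursion for each, and a second pass for the adjoint cocycle. None of these steps is needed here. We make a single excursion, and we treat periodic $p$ directly. In exchange, our constants come from compactness and are not explicit.

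Other work in this direction includes the following. Park \cite{Par23} gave a construction with cones and rectangles for simultaneous transversality. Mohammadpour and Varandas \cite[Lemma 5.4]{MV25} adapted the construction of \cite{Par20} to obtain connecting words of constant length, so that feature of Theorem \ref{thm:B} is not new. For the norm, there is also a route through the spannability of Bochi and Garibaldi \cite{BG19}. They record Butler's observation that spannability follows from pinching and twisting by way of results in \cite{BV04,AV07}, and Butler and Park \cite{BP21} show that it implies quasi-multiplicativity.

Several of our ingredients have earlier sources. Building the connecting word from the periodic point and its homoclinic orbit is the idea of \cite{Par20}. Using compactness to turn nonvanishing into a uniform bound is the method of \cite{Fen09} and \cite{BG19}. The linear algebra behind Lemma \ref{lem:det} is familiar from \cite{BV04,AV07}; see \cite{JJLS16} for a related statement on matrix products. Loops attached to arbitrary pairs of homoclinic sequences appear in the Liv\v{s}ic theory of Parry \cite{Pry99} and Schmidt \cite{Sch99}. The simplification comes from the order of the choices: the finite list of loops is fixed first, by linear algebra alone, so that all the dynamics has to supply is continuity of holonomies at finitely many points.

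Section \ref{sec:prelim} fixes notation, proves two standard lemmas and states Theorem \ref{thm:B}. Section \ref{sec:qm} contains the proof.

\section{Preliminaries and statement of results}\label{sec:prelim}

\subsection{Symbolic dynamics}
Let $\Sigma$ be the two-sided subshift of finite type given by a primitive adjacency matrix $T$, and let $f$ be the left shift. Fix $\tau\in\N$ such that $T^j$ has positive entries for all $j\ge\tau$. Fix $\theta\in(0,1)$ and put $\dist(x,y)=\theta^{\min\{|i|\,:\,x_i\ne y_i\}}$. We write $\L$ for the set of nonempty admissible words, and $[\I]$ for the set of $x\in\Sigma$ with $x_0\ldots x_{|\I|-1}=\I$. For $L\ge0$, consider the compact subsets of $\Sigma\times\Sigma$
\[
R^s_L:=\{(x,y): x_i=y_i\text{ for } i\ge L\},\qquad R^u_L:=\{(x,y): x_i=y_i\text{ for } i\le -L\}.
\]
We say that $y$ is \emph{homoclinic} to $x$ if $(x,y)\in R^s_L\cap R^u_L$ for some $L$, that is, if the two sequences differ in finitely many places.

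\subsection{Holonomies and fiber-bunched cocycles}
For $\B\colon\Sigma\to\glr$ we set $\B^0=\id$ and $\B^{-n}(x)=\B^n(f^{-n}x)^{-1}$, so that $\B^{m+n}(x)=\B^m(f^nx)\B^n(x)$ for all $m,n\in\Z$. An $\alpha$-H\"older map $\B$ is \emph{fiber-bunched} if $\|\B(x)\|\|\B(x)^{-1}\|\theta^\alpha<1$ for all $x$. These maps form the space $\Cb$, which carries the H\"older norm. Their \emph{canonical holonomies} are
\[
H^s_{x,y}:=\lim_{n\to+\infty}\B^n(y)^{-1}\B^n(x),\qquad H^u_{x,y}:=\lim_{n\to-\infty}\B^n(y)^{-1}\B^n(x),
\]
for $(x,y)$ in some $R^s_L$ and some $R^u_L$, respectively. The next lemma is standard \cite{BGV03,BG19}.

\begin{lem}\label{lem:hol}
Every $\A\in\Cb$ has a neighborhood $\V_0$ such that, for each $L$ and each $*\in\{s,u\}$, the map $(\B,x,y)\mapsto H^*_{x,y}$ is defined, continuous and bounded on $\V_0\times R^*_L$.
\end{lem}

\begin{proof}
Choose $\V_0$, $C_0\geq 1$ and $\gamma<1$ so that, for every $\B\in\V_0$, the maps $\B(\cdot)^{\pm1}$ have H\"older norm at most $C_0$ and $\|\B(x)\|\|\B(x)^{-1}\|\theta^\alpha\le\gamma$ for all $x$. For $(x,y)\in R^s_L$ and $j\ge0$, the matrix $E_j:=\B(f^jy)^{-1}\B(f^jx)-\id$ has norm at most $\eta_j:=C_0^2\theta^{\alpha(j-L)}$. Hence $\|\B(f^jy)^{-1}\|\|\B(f^jx)\|\le\gamma\theta^{-\alpha}(1+\eta_j)$. Consecutive terms of the sequence defining $H^s_{x,y}$ differ by $\B^n(y)^{-1}E_n\B^n(x)$, whose norm is at most
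\[
\eta_n(\gamma\theta^{-\alpha})^n\prod_{j\ge0}(1+\eta_j)=C_L\gamma^n,
\]
with $C_L$ independent of $\B,x,y,n$. So the sequence converges uniformly on $\V_0\times R^s_L$ to a bounded continuous limit. For $H^u$, apply the same argument to the cocycle $x\mapsto\B(f^{-1}x)^{-1}$ over $f^{-1}$.
\end{proof}

Directly from the limits, both holonomies satisfy $H_{y,x}=H_{x,y}^{-1}$ and
\begin{equation}\label{eq:equiv}
\B^n(y)=H_{f^nx,f^ny}\,\B^n(x)\,H_{y,x}\qquad\text{for all }n\in\Z.
\end{equation}
If $y$ is homoclinic to $x$, the \emph{holonomy loop} of the pair is
\[
\psi_x^y=\psi_x^y(\B):=H^s_{y,x}H^u_{x,y}.
\]
By \eqref{eq:equiv}, shifting the pair conjugates the loop:
\begin{equation}\label{eq:conj}
\psi_{f^nx}^{f^ny}=\B^n(x)\,\psi_x^y\,\B^n(x)^{-1}\qquad\text{for all }n\in\Z.
\end{equation}

\subsection{Typical cocycles}
Let $\A\in\Cb$, let $p$ be a periodic point of period $r$, and let $z$ be homoclinic to $p$. Put $P:=\A^r(p)$ and $\psi:=\psi_p^z(\A)$. We consider the following pinching and twisting conditions.
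\begin{enumerate}
\item[(P)] The eigenvalues of $P$ are real and satisfy $|\lambda_1|>\dots>|\lambda_d|$.
\item[(T$_t$)] In an eigenbasis $v_1,\dots,v_d$ of $P$, every $t\times t$ minor of $\psi$ is nonzero.
\end{enumerate}
Condition (T$_d$) always holds, since $\psi$ is invertible.

\begin{defn}
The cocycle $\A$ is \emph{typical} if, for some $p$ and $z$, it satisfies (P) and (T$_t$) for all $t$, and moreover, for each $2\le t\le d-1$, the products of $t$ distinct eigenvalues of $P$ are pairwise different.
\end{defn}

\begin{rem}
This is the definition in \cite{Par20}. Condition (P) is called (A0) there, and the condition on products is (A1). The $t\times t$ minors of $\psi$ are the entries of $\psi^{\wedge t}$ in the basis $\{v_{i_1}\wedge\dots\wedge v_{i_t}\}$, so the conditions (T$_t$) are (B0) and (B1). We will not use (A1). The remaining conditions are those of Avila and Viana \cite{AV07}.
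\end{rem}

\subsection{Quasi-multiplicativity and the main theorem}
Let $\alpha_1(M)\ge\dots\ge\alpha_d(M)$ be the singular values of $M$. For an integer $0\le t\le d$ put $\varphi^t(M):=\alpha_1(M)\cdots\alpha_t(M)=\|M^{\wedge t}\|$, with $\varphi^0\equiv1$. The \emph{singular value function} interpolates between these:
\begin{equation}\label{eq:interp}
\varphi^{t+\beta}:=(\varphi^t)^{1-\beta}(\varphi^{t+1})^{\beta}\qquad(0\le t<d,\ 0\le\beta\le1).
\end{equation}
Each $\vps$ is submultiplicative, is invariant under multiplication by orthogonal matrices on either side, and satisfies $\vps(M)\le\|M\|^s$. Consequently, for $C\ge1$ and $s\in[0,d]$,
\begin{equation}\label{eq:factor}
\|G^{-1}\|\le C\quad\Longrightarrow\quad \min\{\vps(GM),\vps(MG)\}\ge C^{-d}\vps(M).
\end{equation}

Given $\A$, shrink the neighborhood $\V_0$ of Lemma \ref{lem:hol} if necessary and fix $C\ge1$ such that, for all $\B\in\V_0$,
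\begin{equation}\label{eq:C}
\|\B(x)^{-1}\|\le C\ \text{ on }\Sigma,\qquad \|(H^*_{x,y})^{\pm1}\|\le C\ \text{ on }R^*_1\quad(*=s,u).
\end{equation}
We will need the usual bounded distortion estimate.

\begin{lem}\label{lem:dist}
For $\B\in\V_0$, $\I\in\L$, $x\in[\I]$ and $s\in[0,d]$, we have $\vps(\B^{|\I|}(x))\ge C^{-4d}\,\tps_\B(\I)$.
\end{lem}

\begin{proof}
Let $n=|\I|$ and $y\in[\I]$. Let $w\in\Sigma$ agree with $x$ at all places $i\ge0$ and with $y$ at all places $i\le n-1$. By \eqref{eq:equiv},
\[
\B^n(x)=H^s_{f^nw,f^nx}\,H^u_{f^ny,f^nw}\,\B^n(y)\,H^u_{w,y}\,H^s_{x,w}.
\]
The bound \eqref{eq:C} applies to all four holonomies. Use \eqref{eq:factor} four times and maximize over $y$.
\end{proof}

\begin{thmx}\label{thm:B}
Suppose that $\A\in\Cb$ satisfies (P) and (T$_t$), $1\le t\le d$, for some $p$ and $z$. Then there are a neighborhood $\V$ of $\A$ and $k_0\in\N$ such that every $k\ge k_0$ admits a constant $c>0$ with the following property. For all $\B\in\V$ and $\I,\J\in\L$ there is a word $\K$ with $|\K|=k$ such that $\I\K\J\in\L$ and \eqref{eq:qm} holds.
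\end{thmx}

Theorem \ref{thm:A} follows by taking $k=k_0$.

\begin{rem}
For $s>d$ one defines $\vps=(\varphi^d)^{s/d}$. The same word $\K$ then satisfies \eqref{eq:qm} at $s$, with $c^{s/d}$ in place of $c$.
\end{rem}

\section{Quasi-multiplicativity}\label{sec:qm}

\subsection{Preliminary linear algebra}
In this subsection $P,\psi\in\glr$ are arbitrary matrices such that $P$ satisfies (P), and
\[
\psi_n:=P^{-n}\psi P^n .
\]

\begin{lem}\label{lem:det}
Assume (T$_t$). If $W$ is a $t\times d$ matrix and $U$ is a $d\times t$ matrix, both of rank $t$, then $\det(W\psi_nU)\ne0$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
After a change of basis, $P=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Column operations on $U$ and row operations on $W$ multiply the determinant by a nonzero number independent of $n$. By Gaussian elimination we may therefore assume the following. The \emph{first} nonzero entry of the column $u_l$ of $U$ equals $1$ and is in position $i_l$, where $i_1<\dots<i_t$. The \emph{last} nonzero entry of the row $w_l$ of $W$ equals $1$ and is in position $j_l$, where $j_1<\dots<j_t$. By (P),
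\[
\lambda_{i_l}^{-n}\,P^nu_l\to e_{i_l}\qquad\text{and}\qquad\lambda_{j_l}^{n}\,w_lP^{-n}\to e_{j_l}^{\intercal}\qquad\text{as }n\to\infty,
\]
where $e_1,\dots,e_d$ is the standard basis. Hence $\det(W\psi_nU)\prod_{l=1}^t(\lambda_{j_l}/\lambda_{i_l})^n$ converges to the minor of $\psi$ with rows $j_1,\dots,j_t$ and columns $i_1,\dots,i_t$. This minor is nonzero.
\end{proof}

\begin{prop}\label{prop:finite}
Assume (T$_t$) for all $1\le t\le d$. There are $N\in\N$ and $\delta,\ep>0$ with the following property. For all $X,Y\in\glr$ there is $n\in\{1,\dots,N\}$ such that
\[
\vps(Y\Psi X)\ge\delta\,\vps(Y)\,\vps(X)\qquad\text{whenever }\|\Psi-\psi_n\|<\ep\text{ and }s\in[0,d].
\]
\end{prop}

\begin{proof}
Let $\Delta_t(M)$ be the upper left $t\times t$ minor of $M$, and let $\Delta(M):=\min_{1\le t\le d}|\Delta_t(M)|$. Given orthogonal matrices $W$ and $U$, apply Lemma \ref{lem:det}, for each $t$, to the first $t$ rows of $W$ and the first $t$ columns of $U$. We get $\Delta(W\psi_nU)>0$ for all large $n$. Thus the increasing open sets
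\[
\Omega_N:=\{(W,U):\Delta(W\psi_nU)>1/N\text{ for some }1\le n\le N\}
\]
cover the compact space $\mathrm O(d)\times\mathrm O(d)$, and one of them is the whole space. Fix this $N$ and put $\delta:=1/(2N)$. Since $\Delta$ is uniformly continuous on bounded sets, there is $\ep>0$ such that every pair $(W,U)$ has an index $n\le N$ for which
\[
\Delta(W\Psi U)\ge\delta\quad\text{whenever }\|\Psi-\psi_n\|<\ep.
\]

Now take singular value decompositions $X=UDU'$ and $Y=W'D'W$, with the diagonal entries of $D$ and $D'$ in nonincreasing order, and let $n$ be the index of $(W,U)$. As $\Delta_t(M)$ is an entry of $M^{\wedge t}$ in an orthonormal basis, $\varphi^t(M)\ge|\Delta_t(M)|$. So for $1\le t\le d$,
\[
\varphi^t(Y\Psi X)=\varphi^t(D'W\Psi UD)\ge|\Delta_t(D'W\Psi UD)|=\varphi^t(Y)\,|\Delta_t(W\Psi U)|\,\varphi^t(X).
\]
This proves the claim for $s=1,\dots,d$. It is trivial for $s=0$, and \eqref{eq:interp} extends it to all $s\in[0,d]$.
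\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
Let $\V_0$ and $C$ be as in \eqref{eq:C}. Let $N,\delta,\ep$ be given by Proposition \ref{prop:finite} for $P=\A^r(p)$ and $\psi=\psi_p^z(\A)$.

\medskip\noindent\textbf{Step 1.} We show that the loops $\psi_1,\dots,\psi_N$ are approximately available at every point near $p$.

The points $z^{(n)}:=f^{-rn}z$ are homoclinic to $p$, and $\psi_p^{z^{(n)}}(\A)=\psi_n$ by \eqref{eq:conj}. Choose $L$ such that $z^{(n)}_i=p_i$ for all $|i|\ge L$ and $1\le n\le N$. For $x\in\Sigma$ that agrees with $p$ on $[-L,L]$, let $x^{(n)}$ be obtained from $x$ by overwriting $x_{-L}\ldots x_L$ with $z^{(n)}_{-L}\ldots z^{(n)}_L$. The two end symbols are unchanged, so $x^{(n)}\in\Sigma$ and $(x,x^{(n)})\in R^s_L\cap R^u_L$. Moreover, $x^{(n)}$ depends continuously on $x$, and $p^{(n)}=z^{(n)}$.

By Lemma \ref{lem:hol}, the loop $\psi_x^{x^{(n)}}(\B)$ is continuous in $(\B,x)$, and it equals $\psi_n$ at $(\A,p)$. Hence there are a neighborhood $\V\subset\V_0$ of $\A$ and an integer $m\ge L$ such that
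\begin{equation}\label{eq:close}
\big\|\psi_x^{x^{(n)}}(\B)-\psi_n\big\|<\ep\quad\text{if }\B\in\V,\ 1\le n\le N,\text{ and }x\text{ agrees with }p\text{ on }[-m,m].
\end{equation}
Set $k_0:=2(m+\tau)$.

\medskip\noindent\textbf{Step 2.} We choose the connecting word.

Let $k\ge k_0$ and write $k=k_1+k_2$ with $k_1,k_2\ge m+\tau$. Given $\B\in\V$ and $\I,\J\in\L$, put $a:=|\I|+k_1$ and $b:=k_2+|\J|$. By the choice of $\tau$, there is $x\in\Sigma$ with
\[
x_{-a}\ldots x_{-k_1-1}=\I,\qquad x_{-m}\ldots x_m=p_{-m}\ldots p_m,\qquad x_{k_2}\ldots x_{b-1}=\J.
\]
Let $n$ be the index that Proposition \ref{prop:finite} assigns to
\[
X:=\B^a(f^{-a}x)\qquad\text{and}\qquad Y:=\B^b(x).
\]
Put $y:=x^{(n)}$ and $\K:=y_{-k_1}\ldots y_{k_2-1}$. Then $|\K|=k$. The overwriting does not touch $\I$ or $\J$, so $\I\K\J\in\L$ and $f^{-a}y\in[\I\K\J]$.

\medskip\noindent\textbf{Step 3.} We estimate the product along $y$.

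By \eqref{eq:equiv}, we have $\B^b(y)=H^s_{f^bx,f^by}YH^s_{y,x}$ and $\B^a(f^{-a}y)=H^u_{x,y}XH^u_{f^{-a}y,f^{-a}x}$. Multiplying these gives
\[
\B^{a+b}(f^{-a}y)=H^s_{f^bx,f^by}\;\big(Y\,\psi_x^y\,X\big)\;H^u_{f^{-a}y,f^{-a}x}.
\]
Since $a,b\ge L$, the bound \eqref{eq:C} applies to the two outer holonomies. By \eqref{eq:factor}, \eqref{eq:close} and the choice of $n$, for every $s\in[0,d]$,
\[
\tps_\B(\I\K\J)\ge C^{-2d}\,\vps(Y\psi_x^yX)\ge C^{-2d}\,\delta\,\vps(Y)\,\vps(X).
\]
Finally, $X=\B^{k_1}(f^{-k_1}x)\,\B^{|\I|}(f^{-a}x)$ with $f^{-a}x\in[\I]$, and $Y=\B^{|\J|}(f^{k_2}x)\,\B^{k_2}(x)$ with $f^{k_2}x\in[\J]$. So \eqref{eq:factor} and Lemma \ref{lem:dist} give
\[
\vps(X)\ge C^{-(k_1+4)d}\,\tps_\B(\I)\qquad\text{and}\qquad\vps(Y)\ge C^{-(k_2+4)d}\,\tps_\B(\J).
\]
Thus \eqref{eq:qm} holds with $c:=\delta\,C^{-(k+10)d}$, which does not depend on $\B$, $\I$, $\J$ or $s$.
\end{proof}

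\subsection{Finite families of cocycles}
Park derives Theorem \ref{thm:A} from a statement about the norms of several cocycles that need not be fiber-bunched \cite[Theorem 4.1]{Par20}. We check that the argument above proves it as well.

A \emph{cocycle with holonomies} is a continuous map $\B\colon\Sigma\to\glr$ together with continuous maps $H^*\colon R^*_0\to\glr$, $*=s,u$. These are required to satisfy $H_{y,w}H_{x,y}=H_{x,w}$, and to satisfy \eqref{eq:equiv} with $n=1$ for $H^s$ and with $n=-1$ for $H^u$. Neighborhoods are taken in the topology of uniform convergence of $(\B,H^s,H^u)$. The holonomies extend to $R^s_L$ and $R^u_L$ by
\[
H_{x,y}:=\B^{n}(y)^{-1}H_{f^nx,f^ny}\B^n(x),
\]
with $n=L$ and $n=-L$, respectively. The extension does not depend on $L$ and satisfies \eqref{eq:equiv} for all $n\in\Z$. The conclusion of Lemma \ref{lem:hol} is evident from this formula. Hence \eqref{eq:conj}, \eqref{eq:C} and Lemma \ref{lem:dist} remain valid.

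\begin{thm}\label{thm:family}
Let $\A_1,\dots,\A_\kappa$ be cocycles with holonomies, of dimensions $d_1,\dots,d_\kappa$. Suppose that they all satisfy (P) and (T$_1$) at the same periodic point $p$ and homoclinic point $z$. Then there are neighborhoods $\V_j$ of $\A_j$ and $k_0\in\N$ such that every $k\ge k_0$ admits $c>0$ with the following property. For all $\B_j\in\V_j$ and $\I,\J\in\L$ there is a word $\K$ with $|\K|=k$ such that $\I\K\J\in\L$ and
\[
\widetilde\varphi^1_{\B_j}(\I\K\J)\ge c\,\widetilde\varphi^1_{\B_j}(\I)\,\widetilde\varphi^1_{\B_j}(\J)\qquad\text{for all }1\le j\le\kappa.
\]
\end{thm}

\begin{proof}
Let $\psi_{j,n}$ be the matrix $\psi_n$ associated with $\A_j$. For orthogonal matrices $W_j,U_j$, Lemma \ref{lem:det} with $t=1$ gives $\min_j|\Delta_1(W_j\psi_{j,n}U_j)|>0$ for all large $n$. Run the proof of Proposition \ref{prop:finite} with this minimum in place of $\Delta$, on the compact space $\prod_j\mathrm O(d_j)^2$. It produces $N,\delta,\ep$ such that any invertible matrices $X_j,Y_j$, $1\le j\le\kappa$, have one common index $n\le N$ with
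\[
\|Y_j\Psi_jX_j\|\ge\delta\|Y_j\|\|X_j\|\qquad\text{whenever }\|\Psi_j-\psi_{j,n}\|<\ep.
\]
In Step 1, take $m$ large enough for all $j$. In Step 2, the point $x$ does not depend on the cocycle, so the common index for $X_j=\B_j^a(f^{-a}x)$ and $Y_j=\B_j^b(x)$ defines a single word $\K$. Step 3 with $s=1$ then applies to each $\B_j$, and we let $c$ be the least of the resulting constants.
\end{proof}

Replacing the Euclidean norms by other norms only changes $c$.

\begin{thebibliography}{JJLS16}

\bibitem[AV07]{AV07}
A.~Avila and M.~Viana, \emph{Simplicity of Lyapunov spectra: a sufficient criterion}, Port. Math. \textbf{64} (2007), 311--376.

\bibitem[BG19]{BG19}
J.~Bochi and E.~Garibaldi, \emph{Extremal norms for fiber-bunched cocycles}, J. \'Ec. polytech. Math. \textbf{6} (2019), 947--1004.

\bibitem[BGV03]{BGV03}
C.~Bonatti, X.~G\'omez-Mont, and M.~Viana, \emph{G\'en\'ericit\'e d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 579--624.

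\bibitem[BP21]{BP21}
C.~Butler and K.~Park, \emph{Thermodynamic formalism of $\mathrm{GL}_2(\R)$-cocycles with canonical holonomies}, Discrete Contin. Dyn. Syst. \textbf{41} (2021); arXiv:1909.11548.

\bibitem[BV04]{BV04}
C.~Bonatti and M.~Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1295--1330.

\bibitem[Fen09]{Fen09}
D.-J.~Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.

\bibitem[JJLS16]{JJLS16}
E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, B.~Li, and \"O.~Stenflo, \emph{Random affine code tree fractals and Falconer--Sloan condition}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1516--1533.

\bibitem[MV25]{MV25}
R.~Mohammadpour and P.~Varandas, \emph{Multifractal formalism of Lyapunov exponents for fiber-bunched linear cocycles}, arXiv:2503.17045.

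\bibitem[Par20]{Par20}
K.~Park, \emph{Quasi-multiplicativity of typical cocycles}, Comm. Math. Phys. \textbf{376} (2020), 1957--2004. Statement numbers refer to arXiv:1903.03928.

\bibitem[Par23]{Par23}
K.~Park, \emph{Construction and applications of proximal maps for typical cocycles}, Ergodic Theory Dynam. Systems, published online 2023; arXiv:2201.09028.

\bibitem[Pry99]{Pry99}
W.~Parry, \emph{The Liv\v{s}ic periodic point theorem for non-abelian cocycles}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 687--701.

\bibitem[Sch99]{Sch99}
K.~Schmidt, \emph{Remarks on Liv\v{s}ic' theory for nonabelian cocycles}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 703--721.

\end{thebibliography}

\end{document}
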